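\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\FN}{F_{\mathcal{N}}}

\begin{document}
\title{Sharp rates in the Central Limit Theorem for the determinantal point process with the Bessel kernel}
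\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fredholm determinants of Bessel operators truncated to $[0,R]$, which are the Laplace transforms of additive functionals of the Bessel point process. Gorbunov's exact identity for these determinants is extended to all integrable symbols of Sobolev regularity $s>1/2$, with sharp estimates of the remainder. The Kolmogorov--Smirnov distance from a centered additive functional to its Gaussian limit was known to be $O(1/\ln R)$ for smooth symbols. We prove that it is $O(R^{-\min(2s-1,\,s)})$ for $1/2<s\le 2$, with an extra factor $\sqrt{\ln R}$ at $s=1$, and that the exponent is optimal. For $s=2$ we compute the limit of the distance multiplied by $R^2$.
\end{abstract}

\section{Introduction}
Fix $\nu>-1$ and put $\fJ(x)=\sqrt{x}J_\nu(x)$, where $J_\nu$ is the Bessel function. The Hankel transform $\mathcal{H}_\nu$, with kernel $\fJ(xy)$, is a unitary involution of $L_2(\R_+)$. The Bessel operator with a bounded symbol $f$ is $B_f=\mathcal{H}_\nu f\mathcal{H}_\nu$. If $f$ is also integrable, this operator has the kernel
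\begin{equation}\label{1:kernel}
B_f(x,y)=\int_0^\infty \fJ(xt)\fJ(yt)f(t)\,dt .
\end{equation}

The projection $B_{\chi_{[0,1]}}$ defines a determinantal point process on $\R_+$, the Bessel process \cite{TW}. We write $\E$ for the expectation with respect to it. To a function $b$ and a configuration $X$ we assign the additive functional $S_b^R=\sum_{x\in X}b(x/R)$, and we put $\overline{S_b^R}=S_b^R-\E S_b^R$. For bounded integrable $b$,
\begin{equation}\label{1:laplace}
\E e^{S_b^R}=\det(\chi_{[0,R]}B_{e^b}\chi_{[0,R]}).
\end{equation}
Basor \cite{Basor} and Basor and Ehrhardt \cite{BE} found the asymptotics of this determinant for smooth $b$. It shows that $\overline{S_b^R}$ has a Gaussian limit as $R\to\infty$. Our subject is the rate of this convergence.

The closest earlier work is that of Gorbunov \cite{G}. He considers the class $\mathcal{B}$ of functions $b\in L_1(\R_+)\cap L_2(\R_+)$ such that $xb(x)$ is bounded and $b'$, $b'''$, $(xb)''$, $(x^2b)'''$ belong to $L_2(\R_+)$. For $b\in\mathcal{B}$ he expresses the ratio $Q_R(b)$ of the determinant \eqref{1:laplace} to its asymptotic value as a determinant on $[R,\infty)$. This is a Bessel version of the identities of Borodin and Okounkov \cite{BO} and of Basor and Chen \cite{BC}; the cases $\nu=\pm1/2$ go back to \cite{BEW}. He deduces that $Q_R(b)=1+O(R^{-1/2})$ and that the Kolmogorov--Smirnov distance to the Gaussian law is $O(1/\ln R)$. The logarithm appears because his bound for $Q_R(ikb)-1$ grows at least exponentially in $k$, so that only frequencies $k=O(\ln R)$ are controlled.

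Similar bounds are known for related processes. For the sine process Bufetov \cite{Buf19,Buf25} obtained the rate $1/\ln R$ for smooth functions and the rate $1/R$ for functions holomorphic in a strip. Gorbunov carried the method of \cite{G} over to the confluent hypergeometric kernel \cite{G2}, and proved the rate $1/\sqrt{\ln R}$ for the sine-$\beta$ process with $\beta\le2$ \cite{G3}.

In this paper we replace the logarithmic bound for the Bessel process by the optimal power of $R$, under much weaker assumptions on $b$. We do not estimate the determinant on $[R,\infty)$ directly. We show instead that the characteristic function nearly solves the differential equation of the Gaussian one, with an error that \emph{decays} exponentially in $k$. The same argument gives sharp bounds for $Q_R(b)-1$.

Finally, we mention the finite ensembles, for which polynomial and faster rates are known. Johansson \cite{J} treated the classical compact groups. Lambert, Ledoux and Webb \cite{LLW} treated one-cut $\beta$-ensembles, for which Angst, Herry, Malicet and Poly \cite{AHMP} later obtained the rate $1/n$ in total variation for $C^{14}$ test functions. In the presence of a hard edge, Berezin and Bufetov \cite{BB} proved the rates $n^{-1/5}$ and $n^{-1/3}$ for analytic test functions in the Laguerre and Jacobi ensembles respectively.

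\section{Statement of the result}
Functions on $\R_+$ that serve as symbols are always extended evenly to $\R$. We put
\[
\hat f(h)=\frac1{2\pi}\int_\R e^{-iht}f(t)\,dt,\qquad
\norm{f}_{H_s}^2=\int_\R(1+\abs h)^{2s}\abs{\hat f(h)}^2dh ,
\]
and denote by $H_s$ the corresponding Sobolev space on $\R$. Let $\cA_s$ be the space of even complex-valued functions in $H_s\cap L_1(\R)$. Throughout the paper $1/2<s\le2$.

For $f\in H_s$ the Wiener--Hopf operator $W_f$ acts on $L_2(\R_+)$ with kernel $\hat f(x-y)$, and $W_{1+f}=I+W_f$. The functions $f_\pm$ are defined by $\widehat{f_\pm}=\chi_{\R_\pm}\hat f$. Set
\begin{gather*}
c_1(b)=\hat b(0),\qquad c_2(b)=-\frac\nu2b(0),\qquad c_3(b)=\frac12\int_0^\infty h\,\hat b(h)^2dh,\\
\alpha=\nu^2-\frac14,\qquad \kappa(b)=\int_0^\infty h\,\hat b(h)\,dh .
\end{gather*}
The functional $\kappa$ is bounded on $H_s$ when $s>3/2$. Our rates are
\[
\rho_s(R)=\begin{cases}R^{1-2s},&1/2<s<1,\\ R^{-1}\sqrt{\ln(1+R)},&s=1,\\ R^{-s},&1<s\le2.\end{cases}
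\]

For a Hilbert--Schmidt operator $K$ on $L_2[R,\infty)$ with a continuous kernel we put
\begin{equation}\label{2:ext}
\det(I+K)=\det{}_2(I+K)\exp\Bigl(\lim_{R'\to\infty}\int_R^{R'}K(x,x)\,dx\Bigr)
\end{equation}
whenever the limit exists. Here $\det_2$ is the regularized determinant. For trace class $K$ formula \eqref{2:ext} gives the usual Fredholm determinant.

\begin{theorem}\label{th:det}
Let $b\in\cA_s$ and $\norm b_{H_s}\le M$. The constant $C$ below depends only on $\nu$, $s$ and $M$.

1. For every $R>0$ the determinant
\[
Q_R(b)=\det(\chi_{[R,\infty)}W_{e^{b_-}}B_{e^{-b}}W_{e^{b_+}}\chi_{[R,\infty)})
\]
exists in the sense of \eqref{2:ext}, and
\begin{equation}\label{2:identity}
\det(\chi_{[0,R]}B_{e^b}\chi_{[0,R]})=\exp\bigl(Rc_1(b)+c_2(b)+c_3(b)\bigr)Q_R(b).
\end{equation}

2. For $R\ge1$ we have
\begin{align}
\abs{Q_R(b)-1}&\le CR^{1/2-s}&&\text{if }s<3/2,\label{2:Qlow}\\
\abs*{Q_R(b)-1-\frac{\alpha\kappa(b)}{2R}}&\le CR^{1/2-s}&&\text{if }s>3/2.\label{2:Qhigh}
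\end{align}

3. For $R\ge1$ we have
\begin{equation}\label{2:centered}
\abs*{e^{-c_3(b)}\,\E e^{\overline{S_b^R}}-1}\le C\rho_s(R).
\end{equation}
If $s=2$, then moreover
\begin{equation}\label{2:limit}
\lim_{R\to\infty}R^2\Bigl(e^{-c_3(b)}\,\E e^{\overline{S_b^R}}-1\Bigr)=-\frac{\alpha\kappa(b)^2}{4}.
\end{equation}
\end{theorem}

For real $b$ let $F_{R,b}$ be the distribution function of $\overline{S_b^R}$. Let $\FN$ be the standard Gaussian distribution function.

\begin{theorem}\label{th:KS}
Let $b\in\cA_s$ be real, with $c_3(b)=1/2$ and $\norm b_{H_s}\le M$. There is a constant $C=C(\nu,s,M)$ such that for all $R\ge1$
\begin{equation}\label{2:KS}
\sup_x\abs{F_{R,b}(x)-\FN(x)}\le C\rho_s(R).
\end{equation}
If $s=2$, then uniformly in $x$
\begin{equation}\label{2:edgeworth}
F_{R,b}(x)=\FN(x)+\frac{\alpha\kappa(b)^2}{4R^2}\,\frac{xe^{-x^2/2}}{\sqrt{2\pi}}+o(R^{-2}),
\end{equation}
and therefore
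\[
\lim_{R\to\infty}R^2\sup_x\abs{F_{R,b}(x)-\FN(x)}=\frac{\abs{4\nu^2-1}\,\kappa(b)^2}{16\sqrt{2\pi e}}.
\]
\end{theorem}

Thus for $\nu\ne\pm1/2$ no amount of smoothness improves the rate $R^{-2}$. For example, $b(t)=2\sqrt\pi e^{-t^2}$ has $c_3(b)=1/2$ and $\kappa(b)=2$. The dependence of the rates on $s$ is also sharp.

\begin{theorem}\label{th:sharp}
Let $\nu>-1$ be arbitrary.

1. If $s\ne1$, there are $c>0$ and real functions $b_R\in\cA_s$, bounded in $H_s$ and satisfying $c_3(b_R)=1/2$, such that for all large $R$
\[
\sup_x\abs{F_{R,b_R}(x)-\FN(x)}\ge c\rho_s(R).
\]

2. If $s<3/2$, there are $c>0$ and functions $f_R\in\cA_s$, bounded in $H_s$, such that $\abs{Q_R(f_R)-1}\ge cR^{1/2-s}$ for all large $R$.
\end{theorem}

Letting $s$ decrease to $1$ shows that the power of $R$ in $\rho_1$ is optimal as well. We do not know whether the factor $\sqrt{\ln(1+R)}$ is needed.

\begin{remark}
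Let us compare these results with the bounds $R^{-1/2}$ and $1/\ln R$ of \cite{G}. If $b\in\mathcal{B}$, then $b+b'(0)e^{-\abs t}\in\cA_2$. When $b'(0)=0$ the case $s=2$ applies: $Q_R(b)-1=O(R^{-1})$ and the distance is $O(R^{-2})$, with explicit leading terms. When $b'(0)\ne0$ we have $b\in\cA_s$ for all $s<3/2$. The two bounds then become $O(R^{-1+\varepsilon})$ and $O(R^{-3/2+\varepsilon})$ for every $\varepsilon>0$; we do not claim that they are sharp for these particular functions.
\end{remark}

\section{Structure of the paper}
Let $\cE$ be the space of even functions $f$ with $\hat f\in C_c^\infty(\R)$. Such functions are Schwartz, so $\cE\subset\mathcal{B}$. From the earlier work we use the following statement, and only for parts 1 and 2 of Theorem \ref{th:det}.

\begin{theorem}[{\cite[Theorem 2.1, Lemmata 3.4 and 8.6]{G}; see also \cite{BE}}]\label{th:known}
Let $b\in\cE$ and $R>0$. The operator in the definition of $Q_R(b)$ differs from the identity of $L_2[R,\infty)$ by a trace class operator, and \eqref{2:identity} holds. Furthermore, $\E S_b^R-Rc_1(b)\to c_2(b)$ as $R\to\infty$.
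\end{theorem}

From now on $C$ and $c$ denote positive constants that depend only on $\nu$, $s$ and $M$, unless stated otherwise. We write $\sigma^2(b)=2c_3(b)$. The proof has three steps.

\textbf{Step 1.} As in \cite{BE,G}, we study the difference $\cR_f=B_f-W_f$. Those papers estimate its trace norm. We estimate the rows of its kernel, which requires less of $f$ and gives faster decay.

\begin{lemma}\label{lem:rows}
Let $f\in\cA_s$. For all $x>0$ we have
\begin{equation}\label{3:row}
\norm{\cR_f(x,\cdot)}_{L_2(\R_+)}\le Cx^{-s}\norm f_{H_s}.
\end{equation}
If $s<3/2$, then for all $0<a<a'$ and $d\ge0$ we also have
\begin{equation}\label{3:diag}
\abs*{\int_a^{a'}\cR_f(x,x+d)\,dx}\le Ca^{1/2-s}\norm f_{H_s}.
\end{equation}
\end{lemma}

\textbf{Step 2.} Consider the entire function and the operator on $L_2[0,R]$
\[
\Phi_b(\lambda)=\E e^{\lambda\overline{S_b^R}},\qquad T=T(\lambda)=\chi_{[0,R]}B_{e^{\lambda b}}\chi_{[0,R]} .
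\]
By \eqref{1:laplace}, $T$ is invertible exactly when $\Phi_b(\lambda)\ne0$. An algebraic identity, Proposition \ref{prop:alg}, turns Step 1 into an approximate differential equation. The use of such equations for characteristic functions is known as the Stein--Tikhomirov method \cite{T}.

\begin{lemma}\label{lem:ode}
Let $b\in\cA_s$, $\norm b_{H_s}\le M$, $R\ge1$ and $\Phi_b(\lambda)\ne0$. Put $N=\norm{e^{\lambda b}-1}_{H_s}+\norm{e^{-\lambda b}-1}_{H_s}$. Then
\[
\abs*{\frac{\Phi_b'(\lambda)}{\Phi_b(\lambda)}-\lambda\sigma^2(b)}\le C\rho_s(R)(1+N)^3(1+\norm{T^{-1}}).
\]
\end{lemma}

The Wiener--Hopf factors $e^{\lambda b_\pm}$, which are exponentially large even for real $b$ and imaginary $\lambda$, do not enter this bound.

\textbf{Step 3.} For real $b$ and $\lambda=ik$, $k\in\R$, the operator $T$ is a compression of a unitary operator. We will see that $\abs{\Phi_b(ik)}(1+\norm{T^{-1}})\le Ce^{-\eta(k)/2}$, where $\eta(k)$ is the squared Hilbert--Schmidt norm of $\chi_{[R,\infty)}B_{e^{ikb}}\chi_{[0,R]}$. So it remains to bound $\eta$ from below. In \cite{J,Buf19} high frequencies are handled differently, by a change of variables.

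\begin{lemma}\label{lem:eta}
Let $b$ be as in Theorem \ref{th:KS} and let $r=\min(s,1)$. There are $\delta,R_0>0$, depending only on $\nu,s,M$, such that for $R\ge R_0$
\begin{align}
\eta(k)&\ge c\abs k&&\text{if }1\le\abs k\le\delta R^{2r-1},\label{3:eta1}\\
\eta(k)&\ge cR&&\text{if }s\ge1\text{ and }\abs k\ge\delta R.\label{3:eta2}
\end{align}
\end{lemma}

Section 4 contains the operator-theoretic tools. Section 5 collects facts about the point process and about Sobolev symbols. Lemma \ref{lem:rows} is proved in Section 6, Lemmata \ref{lem:ode} and \ref{lem:eta} in Section 7, and the theorems in Section 8.

\section{Trace class and Hilbert--Schmidt operators}
We write $\cJ_1$ and $\cJ_2$ for the trace class and the Hilbert--Schmidt class; see \cite{Simon}. Recall that $\det$ is continuous on $I+\cJ_1$ and $\det_2$ is continuous on $I+\cJ_2$.

Let $X:L_2[R,\infty)\to L_2[0,R]$ and $Y:L_2[0,R]\to L_2[R,\infty)$ be Hilbert--Schmidt. Their product is the integral over $y$ of the rank one operators with kernels $X(\cdot,y)Y(y,\cdot)$. Hence
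\begin{equation}\label{4:rankone}
\norm{XY}_{\cJ_1}\le\int_R^\infty\norm{X(\cdot,y)}_{L_2}\norm{Y(y,\cdot)}_{L_2}\,dy .
\end{equation}

For an operator $X$ on an orthogonal sum $\mathfrak{H}_1\oplus\mathfrak{H}_2$ we denote its blocks by $X_{ij}:\mathfrak{H}_j\to\mathfrak{H}_i$.

\begin{proposition}\label{prop:alg}
Let $U$, $G$, $X$ be bounded operators with Hilbert--Schmidt off-diagonal blocks, and let $T=U_{11}$ be invertible. Then
\[
\tr(T^{-1}U_{12}X_{21})=\tr(U_{12}G_{21}-G_{12}U_{21})+\tr(T^{-1}\Delta),
\]
where $\Delta=U_{12}(X-GU)_{21}+(UG)_{12}U_{21}$.
\end{proposition}
\begin{proof}
We have $(GU)_{21}=G_{21}T+G_{22}U_{21}$ and $(UG)_{12}=TG_{12}+U_{12}G_{22}$. The terms containing $G_{22}$ cancel in $\Delta$, so
\[
U_{12}X_{21}-\Delta=U_{12}G_{21}T-TG_{12}U_{21}.
\]
Every term is trace class. Multiply by $T^{-1}$ and take the trace.
\end{proof}

\begin{proposition}\label{prop:contr}
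Let $Z\in I+\cJ_1$ be an invertible contraction and let $\eta=\tr(I-Z^*Z)$. Then
\[
\abs{\det Z}\le e^{-\eta/2},\qquad \abs{\det Z}\,\norm{Z^{-1}}\le e^{(1-\eta)/2}.
\]
\end{proposition}
\begin{proof}
Let $1>\mu_1\ge\mu_2\ge\dots\ge0$ be the eigenvalues of $I-Z^*Z$. Then $\abs{\det Z}^2=\prod_{j\ge1}(1-\mu_j)$ and $\abs{\det Z}^2\norm{Z^{-1}}^2=\prod_{j\ge2}(1-\mu_j)$. It remains to use $1-\mu\le e^{-\mu}$.
\end{proof}

\section{The Bessel point process and Sobolev symbols}
We use the following classical facts \cite{Watson}. The function $\fJ$ solves the equation $\fJ''=(\alpha x^{-2}-1)\fJ$ and is $O(x^{\nu+1/2})$ at zero. With $\phi_\nu=\frac\pi4+\frac{\pi\nu}2$,
\begin{equation}\label{5:bessel}
\fJ(x)=\sqrt{2/\pi}\cos(x-\phi_\nu)+\fD(x),\qquad \abs{\fD(x)}+\abs{\fD'(x)}\le C/x\quad(x\ge1).
\end{equation}
In particular $\fD\in L_2(\R_+)$. By dominated convergence, for $f\in L_1\cap L_\infty$ the symmetric kernel \eqref{1:kernel} is bounded and continuous on $[a,\infty)^2$ for every $a>0$.

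The points $x/R$, $x\in X$, form the determinantal process with the projection kernel
\[
\Pi_R(x,y)=\int_0^R\fJ(xt)\fJ(yt)\,dt=R\,\Pi_1(Rx,Ry).
\]
The function $\Pi_R(t,t)$ is integrable near zero and bounded away from a neighbourhood of zero. Unless stated otherwise, blocks of operators refer to the decomposition $L_2[0,R]\oplus L_2[R,\infty)$. For $f\in L_1\cap L_\infty$ we have the standard formulae
\begin{gather}
\norm{(B_f)_{11}}_{\cJ_1}\le\int_0^\infty\abs{f(t)}\Pi_R(t,t)\,dt,\notag\\
\E S_f^R=\int_0^\infty f(t)\Pi_R(t,t)\,dt=\tr(B_f)_{11}=\int_0^RB_f(x,x)\,dx,\label{5:mean}\\
\E\abs{\overline{S_f^R}}^2=\norm{(B_f)_{21}}_{\cJ_2}^2=\frac12\iint_{\R_+^2}\abs{f(x)-f(y)}^2\Pi_R(x,y)^2dx\,dy.\label{5:var}
\end{gather}
For these and for \eqref{1:laplace} see \cite{Sosh} and \cite[Section 5]{G}. In particular $T(\lambda)-I$ is an entire $\cJ_1$-valued function, and
\[
\Phi_b(\lambda)=e^{-\lambda\tr(B_b)_{11}}\det T(\lambda).
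\]
Put $U=B_{e^{\lambda b}}=e^{\lambda B_b}$. Then $T'=(UB_b)_{11}=T(B_b)_{11}+U_{12}(B_b)_{21}$, whence
\begin{equation}\label{5:logder}
\Phi_b'(\lambda)/\Phi_b(\lambda)=\tr\bigl(T^{-1}U_{12}(B_b)_{21}\bigr).
\end{equation}

We turn to the symbols. Since $s>1/2$, we have $\norm f_{L_\infty}\le\norm{\hat f}_{L_1}\le C\norm f_{H_s}$, and $H_s$ is a Banach algebra. So is $\cA_s$, with the norm of $H_s\cap L_1$. The space $\cE$ is dense in $\cA_s$: apply a smooth cutoff first to $f$ and then to its Fourier transform. For $0<r<1$ we have
\begin{equation}\label{5:gagl}
\int_\R\abs h^{2r}\abs{\hat f(h)}^2dh=C_r\iint_{\R^2}\frac{\abs{f(x)-f(y)}^2}{\abs{x-y}^{1+2r}}\,dx\,dy .
\end{equation}

\begin{proposition}\label{prop:symb}
Let $b\in\cA_s$, $\norm b_{H_s}\le M$ and $r=\min(s,1)$.

1. If $b$ and $k$ are real, then $\norm{e^{ikb}-1}_{H_r}\le C\abs k$ and $\norm{e^{ikb}-1}_{H_s}\le C(1+\abs k)^2$.

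2. For $\lambda\in\C$, $u=e^{\lambda b}-1$ and $g=b_+e^{-\lambda b}$ we have
\begin{equation}\label{5:pairing}
\int_\R h\,\hat u(-h)\hat g(h)\,dh=\lambda\sigma^2(b).
\end{equation}
\end{proposition}
\begin{proof}
1. The function $u=e^{ikb}-1$ satisfies $\abs u\le\abs{kb}$ and $\abs{u(x)-u(y)}\le\abs k\abs{b(x)-b(y)}$. This gives the first bound, by \eqref{5:gagl} if $r<1$ and by differentiation if $r=1$. Let $s>1$. Multiplication by $u$ has norm at most $C\norm u_{H_1}$ on $L_2$ and on $H_1$, hence by interpolation on $H_{s-1}$. Now use $u'=ikb'(1+u)$.

2. Both sides are continuous in $b\in H_s$, so we may take $b\in\cE$. By the Parseval theorem the left-hand side equals
\[
\frac i{2\pi}\int_\R u'g=\frac{i\lambda}{2\pi}\int_\R b'b_+=\lambda\int_0^\infty h\,\hat b(-h)\hat b(h)\,dh .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:rows}}
We split the symbol into low and high frequencies. The high frequencies are small. For the low frequencies there is an exact formula, which expresses the finite speed of propagation for the wave equation with potential $\alpha/x^2$. Its kernel comes from the classical Riemann function of that equation (see \cite{Copson}); we include the verification.

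\begin{proposition}\label{prop:local}
There is a continuous function $w(x,y,h)$, defined for $x>0$ and $\abs{x-y}\le h\le x/2$, with
\begin{equation}\label{6:w}
\abs*{w(x,y,h)+\frac{\alpha h}{2x^2}}\le\frac{Ch^2}{x^3},\qquad \abs{w(x,y,h)}\le\frac{Ch}{x^2},
\end{equation}
and with the following property. If $f\in\cA_s$ and $\supp\hat f\subset[-x/2,x/2]$, then
\begin{equation}\label{6:local}
\cR_f(x,y)=\int_{\abs{x-y}}^{x/2}w(x,y,h)\hat f(h)\,dh\qquad\text{for }\abs{x-y}\le x/2,
\end{equation}
and $\cR_f(x,y)=0$ for all other $y>0$.
\end{proposition}
\begin{proof}
Let $\mathsf P$ be the Legendre function of degree $\nu-1/2$. It is analytic for $\abs{z-1}<2$ and satisfies
\[
(z^2-1)\mathsf P''+2z\mathsf P'=\alpha\mathsf P,\qquad \mathsf P(1)=1,\qquad\mathsf P'(1)=\alpha/2 .
\]
Fix $x$ and put $p(y,h)=\mathsf P(z)$, where $z=(x^2+y^2-h^2)/(2xy)$. In our domain $1-h^2/x^2\le z\le1$, and $z=1$ on the lines $y=x\pm h$. Hence $w=\partial_hp=-h\mathsf P'(z)/(xy)$ satisfies \eqref{6:w}. The relations $z_y^2-z_h^2=(z^2-1)/y^2$ and $z_{yy}-z_{hh}=2z/y^2$ give
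\[
p_{yy}-p_{hh}=\alpha y^{-2}p .
\]

Fix $t>0$. Let $\psi(y)=\fJ(yt)$, so that $\psi''=(\alpha y^{-2}-t^2)\psi$, and let $m(h)=\int_{x-h}^{x+h}p(y,h)\psi(y)\,dy$. Then
\[
m'(h)=\psi(x+h)+\psi(x-h)+\int_{x-h}^{x+h}w(x,y,h)\psi(y)\,dy .
\]
Differentiate once more, substitute $p_{hh}=p_{yy}-\alpha y^{-2}p$ and integrate by parts twice. The terms with $\psi'(x\pm h)$ cancel, and we obtain
\[
m''+t^2m=\bigl((p_h+p_y)\psi\bigr)\big|_{y=x+h}+\bigl((p_h-p_y)\psi\bigr)\big|_{y=x-h}.
\]
The right-hand side vanishes because $p$ is constant on the lines $y=x\pm h$. Since $m(0)=0$ and $m'(0)=2\psi(x)$, it follows that $m'(h)=2\cos(ht)\fJ(xt)$.

Multiply this equality by $\hat f(h)$ and integrate over $0\le h\le x/2$. As $f(t)=2\int_0^{x/2}\hat f(h)\cos(ht)\,dh$, we get
\[
f(t)\fJ(xt)=\int_{x/2}^{3x/2}\Bigl(\hat f(x-y)+\int_{\abs{x-y}}^{x/2}w(x,y,h)\hat f(h)\,dh\Bigr)\fJ(yt)\,dy .
\]
By \eqref{1:kernel} the Hankel transform of the left-hand side is $B_f(x,\cdot)$. This proves the claim for almost every $y$, and by continuity for every $y$.
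\end{proof}

Fix an even function $\theta\in C_c^\infty(-1/2,1/2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1/4,1/4]$. The \emph{splitting of $f\in\cA_s$ at level $a>0$} is $f=f_1+f_2$, where $\hat f_1(h)=\theta(h/a)\hat f(h)$. Both parts lie in $\cA_s$. Since $\hat f_2$ vanishes on $[-a/4,a/4]$,
\begin{equation}\label{6:high}
\norm{f_2}_{L_2}\le Ca^{-s}\norm f_{H_s},\qquad\norm{f_2}_{L_\infty}\le Ca^{1/2-s}\norm f_{H_s}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:rows}]
\textbf{1. Estimate \eqref{3:row}.} Split $f$ at level $x$. Proposition \ref{prop:local} gives
\[
\abs{\cR_{f_1}(x,y)}\le Cx^{-2}\int_{\abs{x-y}}^\infty h\abs{\hat f_1(h)}\,dh .
\]
We apply the Hardy inequality $\int_0^\infty\abs{\int_v^\infty F(h)\,dh}^2dv\le4\int_0^\infty h^2\abs{F(h)}^2dh$. Since $s\le2$, it yields
\[
\norm{\cR_{f_1}(x,\cdot)}_{L_2}\le Cx^{-2}\norm{h^2\hat f}_{L_2[0,x/2]}\le Cx^{-s}\norm f_{H_s}.
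\]
For the high frequencies, the unitarity of $\mathcal{H}_\nu$ and \eqref{5:bessel} give
\[
\norm{B_{f_2}(x,\cdot)}_{L_2}=\norm{f_2\,\fJ(x\,\cdot)}_{L_2(\R_+)}\le\norm{f_2}_{L_2}+x^{-1/2}\norm{\fD}_{L_2}\norm{f_2}_{L_\infty}.
\]
Also $\norm{W_{f_2}(x,\cdot)}_{L_2}\le\norm{\hat f_2}_{L_2}$. It remains to apply \eqref{6:high}.

\textbf{2. Estimate \eqref{3:diag}.} The series $\sum_{j\ge0}2^{j(1/2-s)}$ converges, so we may assume that $a'\le2a$. Split $f$ at level $a$. For $x\ge a$, Proposition \ref{prop:local} and the condition $s<3/2$ give
\[
\abs{\cR_{f_1}(x,x+d)}\le Ca^{-2}\int_0^{a/2}h\abs{\hat f(h)}\,dh\le Ca^{-1/2-s}\norm f_{H_s},
\]
which is enough for $f_1$. The contribution of $f_2$ equals $\int_0^\infty f_2(t)\Theta(t)\,dt$, where
\[
\Theta(t)=\int_a^{a'}\Bigl(\fJ(xt)\fJ((x+d)t)-\frac{\cos(td)}\pi\Bigr)dx .
\]
For $t\ge1/a$ the integrand is $\pi^{-1}\cos((2x+d)t-2\phi_\nu)+O(1/(at))$ by \eqref{5:bessel}, so $\abs{\Theta(t)}\le C/t$. For $y\ge a$ we have $\int_0^{1/a}\fJ(yt)^2dt\le C/a$, because $\fD\in L_2$. Hence $\int_0^{1/a}\abs{\Theta(t)}\,dt\le C$. The contribution of $f_2$ is therefore at most $C\norm{f_2}_{L_\infty}+C\sqrt a\norm{f_2}_{L_2}$, and \eqref{6:high} completes the proof.
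\end{proof}

\begin{corollary}\label{cor:prod}
Let $f\in\cA_s$, and let $g\in H_s$ be not necessarily even. For $y>0$,
\[
\norm{(B_fW_g-W_{fg})(\cdot,y)}_{L_2}+\norm{(W_gB_f-W_{fg})(y,\cdot)}_{L_2}\le Cy^{-s}\norm f_{H_s}\norm g_{H_s}.
\]
\end{corollary}
\begin{proof}
Transposition turns the second term into the first with $g(-t)$ in place of $g(t)$, so we consider only the first. Put $\gamma(z)=\hat g(z-y)$ for $z\in\R$. The function to be estimated is $B_f(\chi_{\R_+}\gamma)-\chi_{\R_+}(\hat f*\gamma)$. Write $\gamma=\gamma_0+\gamma_1$ with $\gamma_0=\chi_{[y/2,\infty)}\gamma$. The contribution of $\gamma_1$ has norm at most $2\norm f_{L_\infty}\norm{\gamma_1}_{L_2}$, and $\norm{\gamma_1}_{L_2}\le Cy^{-s}\norm g_{H_s}$. The contribution of $\gamma_0$ is $\cR_f\gamma_0$. By \eqref{3:row} and the symmetry of the kernel,
\[
\norm{\cR_f\gamma_0}_{L_2}\le\int_{y/2}^\infty\abs{\gamma(z)}\,\norm{\cR_f(\cdot,z)}_{L_2}dz\le Cy^{-s}\norm f_{H_s}\norm{\hat g}_{L_1}.\qedhere
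\]
\end{proof}

\section{Proof of Lemmata \ref{lem:ode} and \ref{lem:eta}}
For $f\in H_s$ and $y\ge R\ge1$ put
\[
\tau_f(y)=\Bigl(\int_{\abs h\ge y-R}\abs{\hat f(h)}^2dh\Bigr)^{1/2}+y^{-s}\norm f_{H_s}.
\]
We claim that
\begin{equation}\label{7:tau}
\int_R^\infty y^{-s}\tau_f(y)\,dy\le C\rho_s(R)\norm f_{H_s}.
\end{equation}
The second summand of $\tau_f$ contributes $CR^{1-2s}\norm f_{H_s}$, and $R^{1-2s}\le C\rho_s(R)$. For the first summand put $v=y-R$ and apply the Cauchy--Schwarz inequality, using
\begin{gather*}
\int_0^\infty(1+v)^{2s-1}\int_{\abs h\ge v}\abs{\hat f(h)}^2dh\,dv\le\norm f_{H_s}^2,\\
\int_0^\infty\frac{(1+v)^{1-2s}}{(R+v)^{2s}}\,dv\le R^{-2s}\int_0^R(1+v)^{1-2s}dv+CR^{2-4s}\le C\rho_s(R)^2.
\end{gather*}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
Let $u=e^{\lambda b}-1$ and $g=b_+e^{-\lambda b}$. Then $\norm u_{H_s}\le N$, $\norm g_{H_s}\le C(1+N)$ and $g+gu=b_+$. Apply Proposition \ref{prop:alg} with
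\[
U=I+B_u,\qquad G=W_g,\qquad X=B_b .
\]
By \eqref{5:logder},
\begin{equation}\label{7:split}
\Phi_b'(\lambda)/\Phi_b(\lambda)=\tr(U_{12}G_{21})-\tr(G_{12}U_{21})+\tr(T^{-1}\Delta).
\end{equation}
Note that, by \eqref{3:row}, for $y>R$
\begin{equation}\label{7:cols}
\begin{aligned}
\norm{U_{12}(\cdot,y)}_{L_2}+\norm{U_{21}(y,\cdot)}_{L_2}&\le C\tau_u(y),\\
\norm{G_{12}(\cdot,y)}_{L_2}+\norm{G_{21}(y,\cdot)}_{L_2}&\le C\tau_g(y).
\end{aligned}
\end{equation}

\textbf{1. The error term.} The kernel of $W_{b_+}$ equals $\hat b(x-y)$ for $x>y$ and vanishes for $x<y$. Thus $(W_{b_+})_{12}=0$ and $(W_{b_+})_{21}=(W_b)_{21}$. Since $W_g=W_{b_+}-W_{gu}$, we obtain
\[
(X-GU)_{21}=(\cR_b)_{21}-(W_gB_u-W_{gu})_{21},\qquad (UG)_{12}=(B_uW_g-W_{gu})_{12}.
\]
By \eqref{3:row} and Corollary \ref{cor:prod}, the row at $y$ of the first operator and the column at $y$ of the second have norms at most $Cy^{-s}(1+N)^2$. Now \eqref{4:rankone}, \eqref{7:cols} and \eqref{7:tau} give
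\[
\norm\Delta_{\cJ_1}\le C(1+N)^2\int_R^\infty y^{-s}\tau_u(y)\,dy\le C\rho_s(R)(1+N)^3 .
\]

\textbf{2. The main term.} We have
\[
\tr(U_{12}G_{21})=\int_R^\infty\int_0^R\bigl(\hat u(x-y)+\cR_u(x,y)\bigr)\hat g(y-x)\,dx\,dy .
\]
Drop $\cR_u$, and then extend the inner integral to $(-\infty,R]$. Each operation changes the result by at most $C\norm u_{H_s}\int_R^\infty y^{-s}\tau_g(y)\,dy$. For the first this follows from \eqref{3:row}, and for the second from the bound $\norm{\hat u(\cdot-y)}_{L_2(\R_-)}\le y^{-s}\norm u_{H_s}$. What remains is $\int_0^\infty h\,\hat u(-h)\hat g(h)\,dh$. In the same way $\tr(G_{12}U_{21})$ is replaced by $\int_0^\infty h\,\hat u(h)\hat g(-h)\,dh$. By \eqref{5:pairing} the difference of these two integrals is $\lambda\sigma^2(b)$. By \eqref{7:tau} the total error is at most $C\rho_s(R)(1+N)^2$. Substitution into \eqref{7:split} proves the lemma.
\end{proof}

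\begin{proof}[Proof of Lemma \ref{lem:eta}]
Let $u=e^{ikb}-1$ and $g=b_+e^{-ikb}$. Recall that $\sigma^2(b)=1$ and $\eta(k)=\norm{(B_u)_{21}}_{\cJ_2}^2$.

\textbf{1. Estimate \eqref{3:eta1}.} Write $[f]^2=\int_\R\abs h\abs{\hat f(h)}^2dh$. We bound $[u]$ from below, in the spirit of the estimate of the degree of a circle map by its $H_{1/2}$ seminorm (see \cite{BN}). We have
\[
\abs{g(x)-g(y)}\le\abs{b_+(x)-b_+(y)}+\norm{b_+}_{L_\infty}\abs{u(x)-u(y)}
\]
and $[b_+]=1$, so \eqref{5:gagl} gives $[g]\le1+C[u]$. By \eqref{5:pairing},
\[
\abs k\le[u][g]\le[u]+C[u]^2 .
\]
Hence $[u]\ge c\sqrt{\abs k}$ for $\abs k\ge1$.

The function $\hat u$ is even, so the $L_2$ norm of $\hat u(y-x)$ over the set $\{-\infty<x<R<y\}$ equals $[u]/\sqrt2$. Removing the part $x<0$ and adding $\cR_u(y,x)$ changes this norm by at most $CR^{1/2-r}\norm u_{H_r}$, by \eqref{3:row} with exponent $r$. Proposition \ref{prop:symb} now gives
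\[
\sqrt{\eta(k)}\ge c\sqrt{\abs k}-C\abs kR^{1/2-r},\qquad\abs k\ge1 .
\]
This proves \eqref{3:eta1} for a sufficiently small $\delta$, which we now fix.

\textbf{2. Estimate \eqref{3:eta2}.} By \eqref{5:bessel} and the inclusion $\fD\in L_2$, for $x,y\ge1$
\[
\Pi_1(x,y)=\frac{\sin(x-y)}{\pi(x-y)}+O\bigl(\min(x,y)^{-1/2}\bigr).
\]
Since $\pi^{-1}\sin1>1/4$, there is $n_0=n_0(\nu)$ such that $\Pi_R\ge R/4$ on $I_n\times I_n$ for all $n\ge n_0$, where $I_n=[n/R,(n+1)/R]$. All sums below run over $n\ge n_0$. By \eqref{5:var},
\begin{equation}\label{7:squares}
\eta(k)\ge\frac{R^2}{32}\sum_n\iint_{I_n\times I_n}\abs{e^{ikb(x)}-e^{ikb(y)}}^2dx\,dy .
\end{equation}

Put $e_n=\int_{I_n}\abs{b'}^2$ and $\omega_n=\abs{\int_{I_n}b'}$. The interval $b(I_n)$ has length at least $\omega_n$. So for every $\zeta\in\C$ with $\abs\zeta=1$,
\begin{multline*}
\Bigl(e_n\int_{I_n}\abs{e^{ikb(x)}-\zeta}^2dx\Bigr)^{1/2}\ge\int_{I_n}\abs{e^{ikb(x)}-\zeta}\abs{b'(x)}\,dx\\
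\ge\int_{b(I_n)}\abs{e^{ikv}-\zeta}\,dv\ge c\,\omega_n\min(1,\abs k\omega_n).
\end{multline*}
For $\abs k\ge\delta R$ the right-hand side is at least $ca_n$, where $a_n=\omega_n\min(1,R\omega_n)$. Take $\zeta=e^{ikb(y)}$ in \eqref{7:squares} and omit the indices with $e_n=0$, for which $a_n=0$. The Cauchy--Schwarz inequality gives
\[
\eta(k)\ge cR\sum_n\frac{a_n^2}{e_n}\ge\frac{cRA^2}{\norm{b'}_{L_2}^2},\qquad A=\sum_na_n .
\]

It remains to show that $A\ge c$. Let $\beta$ be equal to the mean value of $b'$ on each $I_n$, $n\ge n_0$, and to zero on $[0,n_0/R)$. Then $A=\int_0^\infty\min(\abs\beta,\beta^2)$. The function $\psi(x)=\frac i{2\pi}(b_+(x)-b_+(-x))$ satisfies $\norm\psi_{H_1}\le C$ and
\[
\int_0^\infty b'\psi=\frac i{2\pi}\int_\R b'b_+=\sigma^2(b)=1 .
\]
Let $\psi_n$ be the mean value of $\psi$ on $I_n$. By the Cauchy--Schwarz and Poincar\'e inequalities,
\[
\abs*{\int_0^\infty(b'-\beta)\psi}=\abs*{\int_0^{n_0/R}b'\psi+\sum_n\int_{I_n}b'(\psi-\psi_n)}\le CR^{-1/2}.
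\]
Choose $R_0$ so that the right-hand side is at most $1/2$ for $R\ge R_0$. Treating the sets $\{\abs\beta>1\}$ and $\{\abs\beta\le1\}$ separately, we obtain
\[
\frac12\le\abs*{\int_0^\infty\beta\psi}\le\norm\psi_{L_\infty}A+\norm\psi_{L_2}\sqrt A .
\]
Hence $A\ge c$.
\end{proof}

\section{Proof of Theorems \ref{th:det}, \ref{th:KS} and \ref{th:sharp}}
\begin{proof}[Proof of Theorem \ref{th:det}]
We begin with part 3.

\textbf{1. Estimate \eqref{2:centered}.} First let $b$ be real and $0\le\lambda\le2$. Then $T\ge e^{-2\norm b_{L_\infty}}I$. By Lemma \ref{lem:ode} the logarithmic derivative of $\Phi_b$ is bounded on $[0,2]$, so $\Phi_b(\lambda)\le C$.

Now let $b$ be complex, $0\le\lambda\le1$ and $\Phi_b(\lambda)\neq0$. With $U=B_{e^{\lambda b}}$ put
\[
Y=(U^*U)_{11}=(B_{e^{2\lambda\re b}})_{11}.
\]
Then $Y\in I+\cJ_1$, $Y\ge cI$ and $T^*T\le Y$. So $Z=TY^{-1/2}\in I+\cJ_1$ is an invertible contraction. We have $\norm{T^{-1}}\le C\norm{Z^{-1}}$ and
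\[
\abs{\Phi_b(\lambda)}=\abs{\det Z}\,\Phi_{\re b}(2\lambda)^{1/2}.
\]
Proposition \ref{prop:contr} and the real case give $\abs{\Phi_b(\lambda)}(1+\norm{T^{-1}})\le C$. By Lemma \ref{lem:ode},
\[
\abs{\Phi_b'(\lambda)-\lambda\sigma^2(b)\Phi_b(\lambda)}\le C\rho_s(R).
\]
The zeros of $\Phi_b$ are isolated, so this holds on all of $[0,1]$. Multiplying by $e^{-\lambda^2c_3(b)}$ and integrating, we get \eqref{2:centered}.

\textbf{2. The limit \eqref{2:limit}.} Put $\mathcal{Z}_R(b)=R^2(e^{-c_3(b)}\Phi_b(1)-1)$. By \eqref{2:centered} these functions are bounded on $H_2$-bounded subsets of $\cA_2$, uniformly in $R\ge1$. They are entire along complex lines. By the Cauchy estimates they are uniformly Lipschitz on such subsets with respect to the $H_2$ norm. Since $\kappa$ is continuous on $H_2$, it suffices to consider $b\in\cE$. By the Vitali theorem it then suffices to find the limits of the Taylor coefficients of $\lambda\mapsto\mathcal{Z}_R(\lambda b)$. We do so by comparison with a convolution operator, following the idea that Breuer and Duits \cite{BD} used for band matrices. The constants in this step may depend on $b$ and on the index $n$ of the coefficient.

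Let $\supp\hat b\subset[-\ell,\ell]$. Define $f\in\cE$, depending on $R$, by
\[
\hat f(v)=\hat b(v)-\frac\alpha{2R^2}\int_{\abs v}^\infty h\,\hat b(h)\,dh .
\]
Then $\supp\hat f\subset[-\ell,\ell]$ and
\begin{equation}\label{8:sigma}
\sigma^2(f)=\sigma^2(b)-\frac{\alpha\kappa(b)^2}{2R^2}+O(R^{-4}).
\end{equation}
Let $x-R$ stay bounded and let $R$ be large. By Proposition \ref{prop:local}, $B_b(x,y)$ vanishes for $\abs{x-y}>\ell$, and
\begin{equation}\label{8:close}
B_b(x,y)=\hat f(x-y)+O(R^{-3}).
\end{equation}

Let $\widetilde W_f$ be the convolution with $\hat f$ on $L_2(\R)=L_2(-\infty,R]\oplus L_2[R,\infty)$. For $X=B_b$ or $X=\widetilde W_f$ and small $\lambda$ consider
\[
L_X(\lambda)=\tr\Bigl(\bigl((e^{\lambda X})_{11}\bigr)^{-1}(e^{\lambda X})_{12}X_{21}\Bigr).
\]
By \eqref{5:logder}, $L_{B_b}=\Phi_b'/\Phi_b$. For $X=\widetilde W_f$ apply Proposition \ref{prop:alg} with $U=e^{\lambda X}$ and $G=\widetilde W_{f_+e^{-\lambda f}}$. Here $GU=UG=\widetilde W_{f_+}$, so $\Delta=0$, and \eqref{5:pairing} gives $L_{\widetilde W_f}(\lambda)=\lambda\sigma^2(f)$.

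Expand the exponentials and the inverse in power series. We have $L_X(0)=0$, and for $n\ge1$ the coefficient of $\lambda^n$ in $L_X$ is a finite linear combination, the same for both operators, of integrals
\[
\int X(x_0,x_1)\cdots X(x_{n-1},x_n)X(x_n,x_0)\,dx_0\cdots dx_n .
\]
In each integral $x_0<R<x_n$, and some of the other variables are restricted to $x_j<R$. For large $R$ the integrand vanishes unless all $\abs{x_j-R}\le(n+1)\ell$. By \eqref{8:close}, the coefficients of $L_{B_b}$ and $L_{\widetilde W_f}$ therefore differ by $O(R^{-3})$. In view of \eqref{8:sigma}, we have coefficientwise
\[
\ln\Phi_b(\lambda)=\lambda^2c_3(b)-\frac{\alpha\kappa(b)^2\lambda^2}{4R^2}+O(R^{-3}).
\]
Hence $\mathcal{Z}_R(\lambda b)\to-\alpha\kappa(b)^2\lambda^2/4$ coefficientwise, as required.

\textbf{3. The identity \eqref{2:identity}.} We may assume that $s<3/2$. Put $v=e^{-b}-1$. Let $\mu$ be the sum of the unit mass at zero and the measure whose density is the Fourier transform of $e^{b_+}-1$. It is a finite complex measure on $[0,\infty)$, and in total variation it depends continuously on $b\in H_s$. The operator $W_{e^{b_+}}$ is the convolution with $\mu$, and $W_{e^{b_-}}$ is its transpose. Since the convolution with $\mu$ preserves $L_2(\R_+)$, we have $W_{e^{b_-}}W_{e^{-b}}W_{e^{b_+}}=I$. So the operator defining $Q_R(b)$ is $I+K$, where, with $\chi=\chi_{[R,\infty)}$,
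\begin{gather*}
K=\chi W_{e^{b_-}}\chi\,\cR_v\,\chi W_{e^{b_+}}\chi,\\
K(x,y)=\iint\cR_v(x+h,y+h')\,d\mu(h)\,d\mu(h').
\end{gather*}
This kernel is continuous on $[R,\infty)^2$. By \eqref{3:row} we have $\norm{\chi\cR_v\chi}_{\cJ_2}\le CR^{1/2-s}\norm v_{H_s}$. Hence $K\in\cJ_2$, and $K$ depends continuously on $b$. Next,
\[
\int_R^{R'}K(x,x)\,dx=\iint\Bigl(\int_R^{R'}\cR_v(x+h,x+h')\,dx\Bigr)d\mu(h)\,d\mu(h').
\]
The inner integral is linear in $v$. By \eqref{3:diag} and the symmetry of $\cR_v$, it is bounded by $CR^{1/2-s}\norm v_{H_s}$ and converges as $R'\to\infty$, uniformly in $h,h'\ge0$. Thus $Q_R(b)$ exists and is continuous on $\cA_s$. The other terms of \eqref{2:identity} are also continuous on $\cA_s$. The identity holds on the dense subspace $\cE$ by Theorem \ref{th:known}, hence everywhere.

\textbf{4. Estimates \eqref{2:Qlow} and \eqref{2:Qhigh}.} Put $m_R(b)=\E S_b^R-Rc_1(b)-c_2(b)$. By \eqref{2:identity} and \eqref{2:centered},
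\begin{equation}\label{8:Q}
Q_R(b)=e^{m_R(b)}e^{-c_3(b)}\Phi_b(1)=e^{m_R(b)}\bigl(1+O(\rho_s(R))\bigr).
\end{equation}
For $b\in\cE$, formula \eqref{5:mean} and Theorem \ref{th:known} give
\[
m_R(b)=-\lim_{R'\to\infty}\int_R^{R'}\cR_b(x,x)\,dx .
\]
By \eqref{3:diag} and density this holds on all of $\cA_s$. If $s<3/2$, we conclude that $\abs{m_R(b)}\le CR^{1/2-s}\norm b_{H_s}$. Since $\rho_s(R)\le CR^{1/2-s}$, this proves \eqref{2:Qlow}.

If $s>3/2$, split $b=b_1+b_2$ at level $R$. The bound just proved, with exponent $1$, gives
\[
\abs{m_R(b_2)}\le CR^{-1/2}\norm{b_2}_{H_1}\le CR^{1/2-s}.
\]
By the Cauchy--Schwarz inequality $\abs{\kappa(b_2)}\le CR^{3/2-s}$. For $b_1$ we integrate \eqref{6:local} over $x=y\ge R$ and use \eqref{6:w}:
\[
\abs*{m_R(b_1)-\frac{\alpha\kappa(b_1)}{2R}}\le\frac C{R^2}\int_0^Rh^2\abs{\hat b(h)}\,dh\le CR^{1/2-s}.
\]
So $m_R(b)=\alpha\kappa(b)/(2R)+O(R^{1/2-s})$, and \eqref{2:Qhigh} follows from \eqref{8:Q}.
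\end{proof}

We recall the smoothing inequality \cite[Section XVI.3, Lemma 2]{Feller}. Let $F$ be a distribution function with mean zero and characteristic function $\varphi$. Let $F_0$ satisfy $F_0(-\infty)=0$, $F_0(+\infty)=1$ and $\abs{F_0'}\le m$. Suppose that its Fourier--Stieltjes transform $\varphi_0$ is continuously differentiable, with $\varphi_0(0)=1$ and $\varphi_0'(0)=0$. Then for every $\Lambda>0$
\begin{equation}\label{8:feller}
\sup_x\abs{F(x)-F_0(x)}\le\frac1\pi\int_{-\Lambda}^\Lambda\frac{\abs{\varphi(k)-\varphi_0(k)}}{\abs k}\,dk+\frac{24m}{\pi\Lambda}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:KS}]
We may assume that $R\ge R_0$. Let $\varphi_R(k)=\Phi_b(ik)$. The operator $U=B_{e^{ikb}}$ is unitary, so $T$ is a contraction and $I-T^*T=U_{21}^*U_{21}$ has trace $\eta(k)$. Moreover $\abs{\varphi_R(k)}=\abs{\det T}$. Proposition \ref{prop:contr}, Lemma \ref{lem:ode} and Proposition \ref{prop:symb} give
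\begin{equation}\label{8:phi}
\begin{gathered}
\abs{\varphi_R(k)}\le e^{-\eta(k)/2},\\
\abs{\varphi_R'(k)+k\varphi_R(k)}\le C\rho_s(R)(1+\abs k)^6e^{-\eta(k)/2}.
\end{gathered}
\end{equation}
These bounds extend to the zeros of $\varphi_R$ by continuity. By \eqref{3:eta1}, the last expression is at most $C\rho_s(R)e^{-c\abs k}$ for $\abs k\le\delta R^{2r-1}$. For $0\le t\le\abs k$ we have
\[
\frac{k^2-t^2}2\ge\frac{(\abs k-t)^2}2\ge c(\abs k-t)-\frac{c^2}2 .
\]
Integrating the differential inequality, we therefore obtain for $\abs k\le\delta R^{2r-1}$
\begin{equation}\label{8:char}
\abs{\varphi_R(k)-e^{-k^2/2}}\le C\rho_s(R)\int_0^{\abs k}e^{-(k^2-t^2)/2-ct}dt\le C\rho_s(R)\abs ke^{-c\abs k}.
\end{equation}

If $s\le1$, apply \eqref{8:feller} with $F_0=\FN$ and $\Lambda=\delta R^{2s-1}$. Since $1/\Lambda\le C\rho_s(R)$, this gives \eqref{2:KS}. If $s>1$, take $\Lambda=R^3$. The range $\abs k\le\delta R$ is covered by \eqref{8:char}. For $\abs k\ge\delta R$ we have $\abs{\varphi_R(k)}\le e^{-cR}$ by \eqref{8:phi} and \eqref{3:eta2}, so the rest of the integral is exponentially small in $R$. This proves \eqref{2:KS}.

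Finally, let $s=2$ and $\gamma=\alpha\kappa(b)^2/4$. Apply \eqref{8:feller} with $\Lambda=R^3$ and
\[
F_0(x)=\FN(x)+\frac\gamma{R^2}\frac{xe^{-x^2/2}}{\sqrt{2\pi}},\qquad\varphi_0(k)=\Bigl(1+\frac{\gamma k^2}{R^2}\Bigr)e^{-k^2/2}.
\]
By \eqref{2:limit} for the symbol $ikb$, the function $R^2\abs{\varphi_R(k)-\varphi_0(k)}/\abs k$ tends to zero for each $k\neq0$. On $\abs k\le\delta R$ it is dominated by $Ce^{-c\abs k}$, by \eqref{8:char}. The rest of the integral is again exponentially small. Dominated convergence gives \eqref{2:edgeworth}. The last assertion of the theorem follows from $\max_x\abs xe^{-x^2/2}=e^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
For part 1 we first construct functions for which the variance is far from its limit. On real functions consider the symmetric bilinear form
\[
D_R(f,g)=\cov(S_f^R,S_g^R)-\int_0^\infty h\hat f(h)\hat g(h)\,dh,
\]
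and write $D_R(f)=D_R(f,f)$. Fix nonnegative nonzero functions $a\in C_c^\infty(1,2)$ and $\psi\in C_c^\infty(3,4)$ with $\sigma^2(a)=1$. Put $\psi_R(x)=\psi(x)\cos(2Rx-2\phi_\nu)$ for $x>0$. The supports are disjoint, so polarization of \eqref{5:var} gives
\[
\cov(S_{\psi_R}^R,S_a^R)=-\iint_{\R_+^2}\psi_R(x)a(y)\Pi_R(x,y)^2dx\,dy .
\]
Let $\xi=Rx-\phi_\nu$ and $\zeta=Ry-\phi_\nu$. By Lommel's formula \cite{Watson} and \eqref{5:bessel}, on the support of the integrand
\begin{align*}
\Pi_R(x,y)&=\frac{y\fJ(Rx)\fJ'(Ry)-x\fJ'(Rx)\fJ(Ry)}{x^2-y^2}\\
&=\frac2\pi\,\frac{x\sin\xi\cos\zeta-y\cos\xi\sin\zeta}{x^2-y^2}+O(R^{-1}).
\end{align*}
The mean value of $(x\sin\xi\cos\zeta-y\cos\xi\sin\zeta)^2\cos2\xi$ over $\xi$ and $\zeta$ is $-(x^2-y^2)/8$. The oscillating terms vanish in the limit by the Riemann--Lebesgue lemma. Also $\psi_R\to0$ weakly in $L_2$. Therefore
\begin{equation}\label{8:cov}
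\lim_{R\to\infty}D_R(\psi_R,a)=\frac1{2\pi^2}\iint_{\R_+^2}\frac{\psi(x)a(y)}{x^2-y^2}\,dx\,dy>0 .
\end{equation}

If $s>1$, put $f_R=R^{-s}\psi_R$. By \eqref{8:cov}, for large $R$
\[
D_R(a+f_R)-D_R(a-f_R)=4R^{-s}D_R(\psi_R,a)\ge cR^{-s}.
\]
If $s<1$, we use the scaling relation $D_R(f(R\,\cdot))=D_1(f)$. Together with \eqref{8:cov} it shows that $D_1(f)\ne0$ for some real $f\in C_c^\infty(0,\infty)$. Put $f_R=R^{1/2-s}f(R\,\cdot)$. By \eqref{2:centered} with exponent $2$ and the Cauchy estimates, $D_R(a)=\Phi_a''(0)-1=O(R^{-2})$. Hence
\[
D_R(a+f_R)+D_R(a-f_R)=2R^{1-2s}D_1(f)+O(R^{-2}).
\]
In both cases $f_R$ is bounded in $H_s$ and $\sigma^2(f_R)\to0$. So for a suitable sign, depending on $R$, the functions $b_R=(a\pm f_R)/\sigma(a\pm f_R)$ are bounded in $H_s$ and satisfy $c_3(b_R)=1/2$ and $\abs{D_R(b_R)}\ge c\rho_s(R)$ for large $R$.

Suppose that $\sup_x\abs{F_{R,b_R}(x)-\FN(x)}=o(\rho_s(R))$ along a sequence $R\to\infty$. By \eqref{2:centered} the entire functions
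\[
\Psi_R(\lambda)=\rho_s(R)^{-1}\bigl(\Phi_{b_R}(\lambda)-e^{\lambda^2/2}\bigr)
\]
are uniformly bounded on compact sets. So a subsequence converges locally uniformly to an entire function $\Psi$. For $q\in C_c^\infty(\R)$ put $\check q(x)=\int q(k)e^{ikx}dk$. Integration by parts gives
\[
\int_\R\Psi_R(ik)q(k)\,dk=-\frac1{\rho_s(R)}\int_\R\check q'(x)\bigl(F_{R,b_R}(x)-\FN(x)\bigr)dx\to0 .
\]
Hence $\Psi$ vanishes on the imaginary axis, and therefore identically. This contradicts $\abs{\Psi_R''(0)}=\abs{D_R(b_R)}/\rho_s(R)\ge c$, and part 1 is proved.

For part 2, note that $\Pi_1(x,x)$ is not identically $1/\pi$, since its limit at zero is $0$, $2/\pi$ or $\infty$. So there is $f\in C_c^\infty(0,\infty)$ with
\[
m_1(f)=\int_0^\infty f(x)\bigl(\Pi_1(x,x)-1/\pi\bigr)dx\ne0 .
\]
Put $\varepsilon=R^{1/2-s}$ and $f_R=\varepsilon f(R\,\cdot)$. These functions are bounded in $H_s$. By scaling and the first equality in \eqref{8:Q},
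\[
Q_R(f_R)=Q_1(\varepsilon f)=1+\varepsilon m_1(f)+O(\varepsilon^2).\qedhere
\]
\end{proof}

\end{document}
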